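# A short proof, and a sharp correction, of the Wang–Luo random access bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Luo gave a finite-blocklength bound on the decoding error and missed collision probabilities in random multiple access. As printed, their inequality is false: we give a single-user channel on which every decoder violates it at every blocklength. It becomes true, with the same exponents, when one maximum is replaced by a sum, and the constant factor this costs cannot be improved. We prove the corrected theorem in about a page, using a decoder with no tuning parameters. We also recover the printed inequality in two broad cases, and all the error exponent bounds of Wang and Luo without loss.

## 1. Setting and results

### The model

There are $K$ users and a memoryless channel $W(y|x_1,\dots,x_K)$ with finite alphabets. User $k$ has finitely many rates $r_k\ge0$. For each rate it has $\lfloor e^{Nr_k}\rfloor$ codewords of length $N$, with letters of law $P_{k,r_k}$. All letters of all codewords are independent.

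A *message* $w=(w_1,\dots,w_K)$ selects one codeword for each user, and hence a rate vector $r$. Write $X(w)$ for the tuple of codewords and $P_r=(P_{k,r_k})_k$ for the input law. The receiver knows the channel and the codebooks, but not $r$.

An operation region $\mathcal R$ of rate vectors is given. A message is *inside* if its rate vector lies in $\mathcal R$, and *outside* otherwise.

- For inside $w$, let $P_e(w)$ be the probability that the receiver fails to output $w$.
- For outside $w$, let $\bar P_c(w)$ be the probability that it fails to report a collision.

As in [1], these probabilities include the randomness of the codebooks. The system error probability $P_{es}$ is the largest of them.

### The exponents

Throughout, $S$ is a proper, possibly empty, subset of the users, and $r\sim_S u$ means that $r_k=u_k$ for all $k\in S$. Given $S$ and length-$N$ blocks $z=(x_S,y)$, put

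$$
V_r=W^N(y\mid x_S,X_{\bar S}),\qquad
L_r=\exp\Big(N\sum_{k\notin S}r_k\Big),\qquad
\int f=\sum_{z}P_r^N(x_S)f(z).
$$

Here $X_{\bar S}$ consists of fresh random codewords, at rates $r_k$, for the users not in $S$. The symbols $\mathbb E$ and $\mathbb P$ refer to this randomness, with $z$ fixed. For $r\sim_S u$ define

$$
F_m=\int \mathbb E[V_r^{1-s}]\,\big(L_u\,\mathbb E[V_u^{s/\rho}]\big)^{\rho},
\qquad 0<\rho,s\le1,
$$

$$
F_i=\int L_r^{\rho}\,\big(\mathbb E[V_r^{s/(s+\rho)}]\big)^{s+\rho}\,(\mathbb EV_u)^{1-s},
\qquad \rho,s>0,\quad s+\rho\le1 .
$$

Every factor is a product over the $N$ coordinates, so each expression is the $N$th power of its value at $N=1$. At $N=1$ these are exactly the expressions in [1, Theorem 2]. The exponents of [1] are therefore given by

$$
e^{-NE_m(S,r,u)}=\inf_{\rho,s}F_m,\qquad e^{-NE_i(S,r,u)}=\inf_{\rho,s}F_i .
$$

We write infima because the optima need not be attained. The convention for $0^0$ at $s=1$ does not affect them.

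### Previous results

The model is due to Luo and Ephremides [2]. The main theorem of Wang and Luo [1, Theorem 2], whose case $K=1$ is their Theorem 1, asserts that some decoder has $P_{es}\le B_N$. Here $B_N$ is the larger of

$$
\max_{r\in\mathcal R}\sum_S\Big[\sum_{u\in\mathcal R,\ u\sim_S r}e^{-NE_m(S,r,u)}+\max_{u\notin\mathcal R,\ u\sim_S r}e^{-NE_i(S,r,u)}\Big] \tag{1}
$$

and

$$
\max_{u\notin\mathcal R}\sum_S\ \sum_{r\in\mathcal R,\ r\sim_S u}\ \max_{u'\notin\mathcal R,\ u'\sim_S u}e^{-NE_i(S,r,u')}. \tag{2}
$$

Empty maxima are zero. From this they deduce (Corollaries 1 and 2)

$$
\liminf_{N\to\infty}-\frac1N\log P_{es}\ \ge\ E^*:=\min\Big\{\inf_{\substack{S,\ r\sim_S u\\ r,u\in\mathcal R}}E_m(S,r,u),\ \inf_{\substack{S,\ r\sim_S u\\ r\in\mathcal R,\ u\notin\mathcal R}}E_i(S,r,u)\Big\}. \tag{3}
$$

Their Theorem 3 extends (3) to ensembles in which every codeword has its own input law.

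Their argument uses three separate Chernoff–Gallager estimates with five auxiliary parameters. It solves a balancing equation for the decoding threshold, and then makes a nonlinear change of variables to reach $E_i$.

Later papers extend or revise this derivation, for compound channels [3] and for weighted averages of the error probabilities [4, 5]. The sharpest averaged bound among these is that of Tang, Heydaryan and Luo [5]. It already has a separate term for each outside vector, and that idea is theirs. Farkas and Kói [6] prove a different theorem, for two users with constant composition codes, which gives the Liu–Hughes decoding exponent and a vanishing missed collision probability.

### What is proved here

Let $J$ be the number of distinct input laws $P_u$ with $u\notin\mathcal R$. Put $J=1$ if there are none.

**Theorem A (the main theorem, corrected).** For every $N$ and $\mathcal R$ there is a decoder such that, for every message $w$ of rate $r\in\mathcal R$,

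$$
P_e(w)\le\sum_S\Big[\sum_{u\in\mathcal R,\ u\sim_S r}e^{-NE_m(S,r,u)}+\sum_{u\notin\mathcal R,\ u\sim_S r}e^{-NE_i(S,r,u)}\Big], \tag{4}
$$

and for every message $w$ of rate $u\notin\mathcal R$,

$$
\bar P_c(w)\le\sum_S\ \sum_{r\in\mathcal R,\ r\sim_S u}e^{-NE_i(S,r,u)}. \tag{5}
$$

The last sum in (4) needs only one term for each distinct law $P_u$. In particular,

$$
P_{es}\le J\,B_N .
$$

Thus (3) always holds. The printed inequality holds at every $N$ when $J=1$, for example when the input laws do not depend on the rates. Bound (5) is always at least as strong as (2).

The printed inequality cannot be proved in general.

**Theorem B (the factor $J$ is necessary).** For every $J\ge2$ there is a single-user system with $J$ outside laws, satisfying all the assumptions of [1], in which every decoder at every blocklength has

$$
P_{es}\ \ge\ \frac{J}{(1+J^{1-N})(1+3^{-N})}\,B_N\qquad\text{and}\qquad P_{es}>0 .
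$$

The factor tends to $J$ as $N\to\infty$. For $J\ge3$ it exceeds $1$ for every $N\ge1$.

Two complements cover the rest of [1].

**Theorem C.** If $W$ has no zero entries, the decoder of Theorem A satisfies the printed inequality $P_{es}\le B_N$ for all sufficiently large $N$.

**Theorem D.** Theorem 3 of [1], stated in Section 5, holds even without its assumptions on the operation region and on the continuity of the input laws.

The main contribution is the proof of Theorem A, which is entirely contained in Section 2. To my knowledge Theorems B and C, and the added generality in Theorem D, are also new.

The ingredients are classical. The splitting by $S$ and the maximum likelihood estimate follow Gallager [7, 8]. The likelihood ratio threshold goes back to Feinstein and Shannon [9, 10]. Combining its two errors into the expectation of a minimum is the idea behind the dependence testing bound [11]. The additional step here is to switch the test off at those $z$ where it costs more than accepting.

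## 2. Proof of Theorem A

**Lemma.** Let $V\ge0$ be a random variable with finitely many values, and let $L>0$ and $q\ge0$. Put

$$
d=\mathbb E\min(V,Lq),\qquad t=\begin{cases}Lq&\text{if }d\le q,\\ 0&\text{if }d>q.\end{cases}
$$

Then for all $\rho,s>0$ with $s+\rho\le1$,

$$
\mathbb E[V;\,V\le t]+q\min\{1,L\,\mathbb P(V>t)\}\ \le\ \min(q,d)\ \le\ L^\rho\big(\mathbb EV^{s/(s+\rho)}\big)^{s+\rho}q^{1-s}. \tag{6}
$$

*Proof.* If $d\le q$, the left side is at most $\mathbb E[V;V\le Lq]+Lq\,\mathbb P(V>Lq)=d$. If $d>q$, its first term vanishes and its second is at most $q$.

A minimum is at most any weighted geometric mean, so

$$
\min(q,d)\le q^{1-s-\rho}d^{\,s+\rho}
\qquad\text{and}\qquad
d\le (Lq)^{\rho/(s+\rho)}\,\mathbb EV^{s/(s+\rho)} .
$$

Substitute the second inequality into the first. ∎

**The decoder.** Let $\ell(w)=W^N(Y|X(w))$ be the likelihood of $w$. An inside message $w$ of rate $r$ takes one test for each $S$ and each $u\notin\mathcal R$ with $u\sim_S r$. It *passes test $(S,r,u)$* if $\ell(w)>t$, where $t$ is the threshold of the Lemma for

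$$
V=V_r,\qquad L=L_r,\qquad q=\mathbb EV_u,\qquad\text{at } z=(X_S(w),Y).
$$

If the most likely inside message is unique and passes all its tests, output it. Otherwise report a collision.

**Two facts.** Fix the transmitted message $w$ and a set $S$, and write $z=(X_S(w),Y)$.

**(F1)** If $w$ has rate $r$, the pair $(z,\ell(w))$ takes the value $((x_S,y),v)$ with probability $P_r^N(x_S)\,v\,\mathbb P(V_r=v)$. So any function $g(z,\ell(w))\ge0$ has mean $\int\mathbb E[V_r\,g(z,V_r)]$.

**(F2)** An *$(S,u)$-rival* is a message of rate $u$ that agrees with $w$ exactly on $S$. There are at most $L_u$ of them. Each shares $X_S(w)$, and its other codewords are independent of $(X(w),Y)$. So, given $(X(w),Y)$, the probability that some such rival has its likelihood in a set $A$ is at most $\min\{1,L_u\mathbb P(V_u\in A)\}$.

**Missed collisions.** Let $w$ have rate $u\notin\mathcal R$. If no collision is reported, then for some $S$ and some $r\in\mathcal R$ with $r\sim_S u$, an $(S,r)$-rival passes test $(S,r,u)$. By (F2), (F1) and (6), this has probability at most

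$$
\int q\min\{1,L_r\mathbb P(V_r>t)\}\le F_i .
$$

Taking the infimum over $\rho,s$ and summing over $S,r$ gives (5).

**Decoding errors.** Let $w$ have rate $r\in\mathcal R$. An error requires one of the following events.

*The message $w$ fails a test $(S,r,u)$.* By (F1) and (6), this has probability

$$
\int\mathbb E[V_r;\,V_r\le t]\le F_i .
$$

*For some $S$ and $u\in\mathcal R$, an $(S,u)$-rival is at least as likely as $w$.* Condition on $(X(w),Y)$ and put $v=\ell(w)$, which is almost surely positive. By (F2) and Markov's inequality, the conditional probability for given $S,u$ is at most

$$
\min\{1,L_u\mathbb P(V_u\ge v)\}\le v^{-s}\big(L_u\mathbb EV_u^{s/\rho}\big)^\rho .
$$

By (F1), the mean of the right side is at most $F_m$.

Taking infima and summing gives (4). Test $(S,r,u)$ depends on $u$ only through $P_u$, so identical tests need be counted only once. The last sum in (4) then has at most $J$ terms, and comparison with (1) and (2) gives $P_{es}\le JB_N$. ∎

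The parameters $\rho,s$ never enter the decoder, which is why each term can be optimized separately. Summing (4) and (5) over all rate vectors also recovers the bound of [5] for this model with equal weights.

## 3. Proof of Theorem B

Let $\delta=1/(12J)$, and let $A$ be a set of $\delta^{-2}$ letters disjoint from $\{0,1,\dots,J\}$. The input alphabet is $\{0,1,\dots,J\}\cup A$. Every nonzero letter is received unchanged. The letter $0$ is received as a uniformly random element of $\{1,\dots,J\}$.

There is one inside rate, $r=\log2$. Its input law gives mass $\delta$ to $0$ and spreads the rest uniformly over $A$. Under this law the output determines the input, so $I(X;Y)=H(X)>\log 2$, as [1] assumes.

There are $J$ outside rates $u_1,\dots,u_J$, which may be any distinct numbers above capacity. The input law for $u_j$ is the point mass at $j$.

**The printed bound.** Only $S=\emptyset$ occurs. Evaluating $F_m$ at $N=1$, $\rho=1$, $s=1/2$ gives

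$$
e^{-E_m}\le2\big(\delta^2+(1-\delta)^2\delta^2\big)\le4\delta^2=\frac{\delta}{3J}.
$$

In $F_i$ for the pair $(r,u_j)$, only the output $j$ contributes. At $N=1$ and $s=1-\rho$ its value is $(2J)^\rho\delta/J$. Letting $\rho\to0$ gives $e^{-E_i}\le\delta/J$. Hence

$$
B_N\le(1+3^{-N})(\delta/J)^N. \tag{7}
$$

**Every decoder.** Let $D_j$ be the event that the decoder would not report a collision on receiving $(j,\dots,j)$. This event depends only on the codebook and on any internal randomness of the decoder. At rate $u_j$ that word is always received, so $\Pr(D_j)\le P_{es}$.

Now send a fixed inside message, and let $G$ be the event that its codeword is all zeros. Then $\Pr(G)=\delta^N$. For every codebook in $G$, each word $(j,\dots,j)$ is received with probability $J^{-N}$. Reporting a collision is now an error, so

$$
P_{es}\ \ge\ J^{-N}\sum_{j=1}^J\Pr(G\setminus D_j)\ \ge\ J^{1-N}(\delta^N-P_{es}).
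$$

Thus $P_{es}\ge J(\delta/J)^N/(1+J^{1-N})$. Together with (7), this proves the theorem. ∎

For example, $J=3$ and $N=1$ give $B_1\le1/81$, while every decoder has $P_{es}\ge1/72$.

**The gap in [1].** Step 4 of the proofs of Theorems 1 and 2 defines $\tilde r^*$ as the worst outside rate for a threshold, and then defines the threshold from $\tilde r^*$. A consistent pair need not exist. In the example above, the likelihood threshold built from $u_j$ is zero at $(i,\dots,i)$ for each $i\ne j$. So $u_j$ is never the worst rate for its own threshold.

## 4. Proof of Theorem C

By the middle term of (6), inequality (4) holds with each $e^{-NE_i}$ replaced by $\beta_N=\int\min(q,d)$. If some $E_i$ in (1) is nonpositive, then $B_N\ge1$ and there is nothing to prove. Otherwise it suffices to show that $\beta_N=o(e^{-NE_i})$ for each of the finitely many tests. The sum of the $\beta_N$ over $u$ is then eventually below the corresponding maximum in (1).

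Fix a test, and put

$$
\lambda=s+\rho,\qquad a=s/\lambda,\qquad Z=\frac{V_r}{L_rq},\qquad H=L_r\,\mathbb EZ^a .
$$

Then

$$
\int q=1,\qquad F_i=\int qH^\lambda,\qquad d=qL_r\,\mathbb E\min(Z,1).
$$

Since $W>0$, the function $F_i$ extends continuously to $(a,\lambda)\in[0,1]^2$. Choose a minimizer for $N=1$. It is a minimizer for every $N$, with value $F=e^{-NE_i}<1$. This excludes $\lambda=0$, $a=0$ and $(a,\lambda)=(1,1)$, where $F_i\ge1$.

We use one elementary fact. Let $U$ be a product of $N$ independent copies of a positive variable that has finitely many values and is not identically $1$. Then $|\log U|\to\infty$ in probability, by the law of large numbers or, in the mean zero case, the central limit theorem. So for $0<c<1$, the mean of the bounded variable $\min(U^{1-c},U^{-c})$ tends to $0$.

*Case $a<1$.* Use $\min(q,d)\le q(d/q)^\lambda$ and then Jensen's inequality:

$$
\frac{\beta_N}{F}\le\int\frac{qH^\lambda}{F}\left(\frac{\mathbb E\min(Z,1)}{\mathbb EZ^a}\right)^{\lambda}\le\Big(\mathbb E^*\min(Z^{1-a},Z^{-a})\Big)^\lambda,
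$$

where

$$
\mathbb E^*f=\int\frac{qH^\lambda}{F}\cdot\frac{\mathbb E[Z^af]}{\mathbb EZ^a}.
$$

This is expectation under a product probability law, under which $Z$ is a product of $N$ i.i.d. factors. They are not identically $1$, since that would give $F=L_r^\lambda\ge1$. Hence $\beta_N/F\to0$.

*Case $a=1$.* Now $0<\lambda<1$ and $d\le qH$, so

$$
\frac{\beta_N}{F}\le\int\frac{qH^\lambda}{F}\min(H^{1-\lambda},H^{-\lambda}).
$$

Under the product law with density $qH^\lambda/F$, the variable $H$ is a product of $N$ i.i.d. factors. They are not identically $1$, since $F<1$. Again $\beta_N/F\to0$. ∎

## 5. Generalized random coding: Theorem D

**Statement.** User $k$ has messages $w_k\in\{1,\dots,\lfloor e^{NR_{\max}}\rfloor\}$, and the rate of $w_k$ is $r(w_k)=N^{-1}\log w_k$. All letters are independent, and those of codeword $w_k$ have law $P^{(N)}_{k,w_k}$. As in the proof of [1, Theorem 3], these laws converge uniformly to a given family $P_{k,r}$:

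$$
\max_{k,w_k}\big\|P^{(N)}_{k,w_k}-P_{k,r(w_k)}\big\|\to0 .
$$

Then for every region $\mathcal R\subseteq[0,R_{\max}]^K$ there are decoders satisfying (3).

*Proof.* We group the messages into polynomially many cells and apply the argument of Section 2.

**Cells.** Put two messages of user $k$ in the same cell if they have the same $j=\lfloor\log_2w_k\rfloor$ and the same weights $\lceil NP^{(N)}_{k,w_k}(x)\rceil/N$ for all letters $x$ of the input alphabet $\mathcal X_k$. Give the cell the rate $\bar r=(j\log2)/N$, and the law $\bar P$ obtained by normalizing these weights. Then:

- There are polynomially many cells in $N$, and each contains at most $2^j=e^{N\bar r}$ messages.
- The pair $(\bar r,\bar P)$ is within $o(1)$ of $(r(w_k),P_{k,r(w_k)})$, uniformly in $w_k$.
- We have $P^{(N)}_{k,w_k}\le(1+|\mathcal X_k|/N)\bar P$. Hence the law of $X(w)$, or of any subtuple, is at most $\kappa=\exp(\sum_k|\mathcal X_k|)$ times the corresponding product of cell laws.

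**Decoder.** Use the decoder of Section 2, with cell vectors $c(w)$ in place of rate vectors in the definitions of $V$, $L$ and $\int$. The candidates are still the inside messages. A cell vector may contain both inside and outside messages, so we specify the tests as follows. An inside message $w$ takes test $(S,c(w),c')$ exactly when some outside message $w'$ has $w'_S=w_S$ and $c(w')=c'$.

Count only inside messages as rivals. If an outside message is sent, it serves as $w'$ for each of its rivals, so every rival takes the test required in Section 2. Facts (F1) and (F2) hold as upper bounds with an extra factor $\kappa$ each. The three estimates of Section 2 therefore hold with an extra factor $\kappa^2$.

Consequently $P_{es}$ is at most a polynomial in $N$ times the largest term $e^{-NE_m}$ or $e^{-NE_i}$ that occurs. Each term is evaluated at the cells of two messages that agree on $S$. For $E_m$ both messages are inside. For $E_i$ the first is inside and the second is outside. So its rates and laws are uniformly within $o(1)$ of those of a term in (3).

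**Continuity.** It remains to show that $e^{-E_m}$ and $e^{-E_i}$ are continuous functions of the rates and input laws. Take $N=1$ in their definitions. They are upper semicontinuous, being infima of continuous functions.

For lower semicontinuity, fix a point and $0<\varepsilon<1$. In a neighbourhood of that point, $L$ and every input probability are at least $1-\varepsilon$ times their values at the point. So $F_m$ and $F_i$ are at least $(1-\varepsilon)^{2K+1}$ times their values there, for all $\rho,s$ at once. The same then holds for their infima.

The rates and laws range over a compact set, so the continuity is uniform. We conclude that

$$
P_{es}\le \operatorname{poly}(N)\,\big(e^{-E^*}+o(1)\big)^N,
$$

which gives (3). ∎
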